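\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
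\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Quasi-$F$-splitting and discrepancies]{Quasi-$F$-splitting and discrepancies:\\ a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sato, Takagi and Yoshikawa that a numerically $\Q$-Gorenstein pair which is quasi-$F^e$-split for all $e$ is numerically log canonical. The proof rests on a bound for the poles of sections of Witt dualizing modules that does not depend on the length of the Witt vectors. We also give a short proof of their converse in dimension two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hara and Watanabe \cite{HW} showed that a normal $\Q$-Gorenstein $F$-pure singularity is log canonical. Their argument takes place at the generic point of a single divisor over the singularity: a splitting of Frobenius is a section of a pluri-anticanonical sheaf, and one estimates its order along that divisor.

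Quasi-$F$-splitting, due to Yobuko \cite{Yob}, weakens $F$-purity by replacing a ring $R$ with its ring $W_nR$ of Witt vectors of some length $n$. Tanaka, Witaszek and Yobuko \cite{TWY} defined the iterated version, quasi-$F^e$-splitting, which we recall in Definition~\ref{def:qfs}. Here $n$ may grow with $e$, as it must for the cone over a supersingular elliptic curve. Sato, Takagi and Yoshikawa proved that the conclusion of Hara and Watanabe nevertheless persists. Our main purpose is to give a simpler proof of their result.

\begin{theoremA}[{\cite[Theorem A]{STY}; see Theorem~\ref{thm:lc}}]\label{A}
Let $X$ be the spectrum of an $F$-finite Noetherian normal domain $R$ of characteristic $p>0$. Let $\Delta\ge 0$ be a $\Q$-divisor on $X$ with reduced round-down, and assume that $K_X+\Delta$ is numerically $\Q$-Cartier. Suppose that, for every $e\ge1$, either $(X,(1-p^{-e})\Delta)$ or $(X,\Delta)$ is quasi-$F^e$-split. Then $(X,\Delta)$ is numerically log canonical, and hence log canonical when $K_X+\Delta$ is $\Q$-Cartier.
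\end{theoremA}

We know of two earlier proofs. The one in \cite[\S\S4--5]{STY} follows a strategy from \cite{ST}. It extends the quasi-test ideals of \cite{KTTWYY3} to numerically $\Q$-Cartier divisors by means of Fujita-type vanishing, studies them under perturbation, and compares them with multiplier ideals. The other, due to Witaszek \cite[Appendix]{STY}, is shorter and is the closest to ours. It treats rings of finite type over an $F$-finite field and boundaries with $\rdown{\Delta}=0$. It uses de Jong's alterations and a theorem of Koll\'ar and Witaszek to find a $\Q$-factorial model with an ample exceptional divisor. It then removes the higher direct images of Witt divisorial sheaves by Serre vanishing and concludes with local cohomology. In a different direction, Baudin \cite{Bau} shows that a suitable single $e$ suffices for a $\Q$-Gorenstein ring, provided that an index cover has a log resolution.

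Our proof returns to the method of Hara and Watanabe. Let $\pi\colon Y\to X$ be any normal proper birational model. Instead of making higher direct images vanish, we annihilate them, and obtain one nonzero $c\in R$ such that
\begin{equation}\label{eq:intro}
[c]\cdot W_n\omega_X\subseteq\pi_*W_n\omega_Y\qquad\text{for all }n\ge1 .
\end{equation}
Suppose for simplicity that $\Delta=0$ and that $\omega_X$ is generated by a form $\theta$. A quasi-$F^e$-splitting expresses $\theta$ as the $e$-th Frobenius trace of a section of some $W_n\omega_X$. By \eqref{eq:intro}, the pole of this section along a divisor $E\subseteq Y$ is bounded independently of $n$. The trace divides the bound by $p^e$, which gives
\[
a_E(X,0)>-1-\frac{\ord_E(c)}{p^e}.
\]
Now let $e\to\infty$. The general case needs only one more step, namely the approximation of $K_X+\Delta$ from below by $\Q$-principal divisors.

The argument uses the coherence of higher direct images, Grothendieck duality, and the numerical nature of ampleness. It involves no test ideals, local cohomology, vanishing theorems or alterations, and the boundary plays no role in \eqref{eq:intro}. The induction by which the square of an element works for every $n$ is taken from \cite[Proposition 4.17]{KTTWYY3}; a similar induction appears in \cite[\S2]{BBE}. An inclusion like \eqref{eq:intro} can also be extracted from the theory of quasi-test submodules in \cite{KTTWYY3}, and \cite[Lemma 3.8]{BKR} gives it with $c=1$ for a resolution of a klt singularity. Our observation is that \eqref{eq:intro} has a direct proof and suffices for Theorem~\ref{A}.

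The same point of view shortens the proof of the converse for surfaces.

\begin{theoremA}[{\cite[Theorem B]{STY}; see Theorem~\ref{thm:surface}}]\label{B}
Let $X$ be the spectrum of an $F$-finite normal local domain of dimension two and characteristic $p>0$ whose residue field is perfect. A log canonical pair $(X,\Delta)$ such that $K_X+\Delta$ has Cartier index prime to $p$ is purely quasi-$F^e$-split for all $e\ge1$.
\end{theoremA}

In \cite[\S6]{STY} the klt case is deduced from \cite{KTTWYY3}. The remaining case is reduced to curves through a dlt blow-up, Kawamata--Viehweg vanishing and inversion of adjunction. We treat both cases together on a log resolution. As in the argument for curves in \cite[\S6.3]{STY}, we embed the cokernel of Frobenius in a sheaf of one-forms by Serre's map \cite{Ser} and use the periodicity that comes from the index. The difference is that we do so on the surface itself, where a count of lengths finishes the proof. We do not revisit the classification in \cite[Theorem C]{STY}.

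Section~\ref{sec:lc} contains the proof of Theorem~\ref{A}, and Section~\ref{sec:surface}, which is independent of it, that of Theorem~\ref{B}. We take only definitions from \cite{STY}.

\section{Preliminaries}

\subsection{Notation}
Throughout, $R$ is an $F$-finite Noetherian normal domain of characteristic $p>0$ with fraction field $L$, and $X=\Spec R$. Such a ring is excellent and has finite dimension \cite{Kun76}. A \emph{model} is a proper birational morphism $\pi\colon Y\to X$ with $Y$ normal and integral. For a $\Q$-divisor $D$ on $Y$ we put $\cO_Y(D)=\cO_Y(\rdown{D})\subseteq L$.

The scheme $W_nY=(Y,W_n\cO_Y)$ is Noetherian and proper over $W_nX$, and its Frobenius $F$ is finite \cite[Appendix A]{LZ}. We write $V$ for the Verschiebung and $[a]$ for the Teichm\"uller lift, so that $[a](x_i)_i=(a^{p^i}x_i)_i$ and $[a]V(x)=V([a^p]x)$. For a reduced divisor $S$ on $Y$, the sheaf
\[
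W_n\cI_S(D)=\{(x_0,\dots,x_{n-1})\in W_nL\mid x_i\in\cO_Y(p^iD-S)\text{ for all }i\}
\]
is a coherent $W_n\cO_Y$-module, written $W_n\cO_Y(D)$ if $S=0$ (see \cite[\S3]{Tan} and \cite{TWY}). For $m<n$, restriction to the first $m$ coordinates gives an exact sequence
\begin{equation}\label{eq:V}
0\to F^m_*W_{n-m}\cI_S(p^mD)\xrightarrow{V^m}W_n\cI_S(D)\to W_m\cI_S(D)\to0 .
\end{equation}

\subsection{Witt dualizing modules}
The definition of quasi-$F^e$-splitting refers to dualizing complexes $W_n\omega_X^\bullet$ on $W_nX$ that are compatible under $(-)^!$ with Frobenius and with the closed immersions $W_mX\to W_nX$. They exist by \cite[Theorem 9.1]{KTTWYY3}. We shift them so that their generic stalks lie in degree zero, and for a model $Y$ we put $W_n\omega_Y^\bullet=(W_n\pi)^!W_n\omega_X^\bullet$.

This complex has no cohomology in negative degrees, and $W_n\omega_Y:=\mathcal H^0(W_n\omega_Y^\bullet)$ is $S_2$ with full support \cite[Tags 0AWE, 0AWK]{Stacks}. Thus every $W_n\omega_Y$ is a subsheaf of the common generic stalk $W_n\omega_L$, and membership in it can be tested in codimension one.

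The duals of Frobenius and of restriction are a map $T\colon F_*W_n\omega_Y\to W_n\omega_Y$ and injections $W_m\omega_Y\to W_n\omega_Y$ for $m\le n$. They commute with each other, and on generic stalks they do not depend on $Y$. We regard the injections as inclusions, so that $\omega_L:=W_1\omega_L\subseteq W_n\omega_L$. Duality for finite morphisms reads
\[
\cHom(\cO_Y,W_n\omega_Y)=\omega_Y,\qquad \cHom(F^e_*W_n\cO_Y,W_n\omega_Y)=F^e_*W_n\omega_Y,
\]
where on the right $\eta$ corresponds to $x\mapsto T^e(x\eta)$. Comparing the stalk at a point $y\in Y$ with the generic stalk, we obtain, for $\eta\in W_n\omega_L$,
\begin{gather}
\omega_L\cap W_n\omega_{Y,y}=\omega_{Y,y},\label{eq:D1}\\
\eta\in W_n\omega_{Y,y}\iff T^e(W_n\cO_{Y,y}\cdot\eta)\subseteq W_n\omega_{Y,y}.\label{eq:D2}
\end{gather}
The linearity of $T^e$ gives $T^e([a^{p^e}]\eta)=[a]T^e(\eta)$ for $a\in L$.

\subsection{Discrepancies}
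Fix a nonzero $\theta\in\omega_L$. On each model $Y$, let $K_Y$ be the divisor of $\theta$, so that $\omega_Y=\cO_Y(K_Y)\,\theta$.

Let $\Delta\ge0$ be a $\Q$-divisor on $X$. The divisor $D=K_X+\Delta$ is \emph{numerically $\Q$-Cartier} if some model $Y$ carries a $\Q$-Cartier divisor $D_Y$ that is numerically trivial over $X$ and satisfies $\pi_*D_Y=D$. The pullback of $D_Y$ to a higher model has the same properties. The \emph{discrepancy} of a prime divisor $E$ on such a model is $a_E(X,\Delta)=\ord_E(K_Y-D_Y)$. The pair is \emph{numerically log canonical} if all discrepancies are at least $-1$, and \emph{log canonical} if in addition $D$ is $\Q$-Cartier.

\subsection{Pure quasi-\texorpdfstring{$F^e$}{Fe}-splitting}
Put $W_n\omega_X(-K_X)=\cHom(W_n\cO_X(K_X),W_n\omega_X)$.

\begin{definition}[{\cite{TWY}, \cite[\S3.1]{STY}}]\label{def:qfs}
Let $\Delta\ge0$ be a $\Q$-divisor on $X$ such that $S=\rdown{\Delta}$ is reduced. The pair $(X,\Delta)$ is \emph{purely quasi-$F^e$-split} if, for some $n\ge1$, there is a $W_n\cO_X$-linear map
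\[
\varphi\colon F^e_*W_n\cI_S(p^e\Delta)\to W_n\omega_X(-K_X)
\]
such that $\varphi\circ F^e$ is the composite
\[
W_n\cI_S(\Delta)\to\cO_X\xrightarrow{\ \theta\ }\omega_X(-K_X)\to W_n\omega_X(-K_X).
\]
The word ``purely'' is omitted when $S=0$.
\end{definition}

We use the definition in the following form; compare \cite[\S3]{Bau} for $\Delta=0$.

\begin{lemma}\label{lem:eta}
The pair $(X,\Delta)$ is purely quasi-$F^e$-split if and only if there are $n\ge1$ and $\eta\in W_n\omega_L$ such that
\[
T^e(\eta)=\theta\qquad\text{and}\qquad W_n\cI_S\bigl(p^e(K_X+\Delta)\bigr)\cdot\eta\subseteq W_n\omega_X .
\]
\end{lemma}

\begin{proof}
The source and target of $\varphi$ embed in their generic stalks. There $\varphi$ has the form $x\mapsto T^e(x\eta)$ for a unique $\eta\in W_n\omega_L$, and the condition on $\varphi\circ F^e$ says that $T^e(\eta)=\theta$. An element $\eta$ defines a map between the given sheaves exactly when
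\[
W_n\cO_X(K_X)\cdot T^e\bigl(W_n\cI_S(p^e\Delta)\cdot\eta\bigr)\subseteq W_n\omega_X .
\]
Both this inclusion and the one in the statement can be tested in codimension one, where $K_X=\dv(u)$ for some $u\in L^\times$. There we have $W_n\cO_X(K_X)=[u^{-1}]W_n\cO_X$ and $[u^{-p^e}]W_n\cI_S(p^e\Delta)=W_n\cI_S(p^e(K_X+\Delta))$. The two inclusions are therefore equivalent by \eqref{eq:D2}.
\end{proof}

\section{Log canonicity of quasi-\texorpdfstring{$F$}{F}-split pairs}\label{sec:lc}

\begin{proposition}\label{prop:uniform}
For every model $\pi\colon Y\to X$ there is a nonzero $c\in R$ such that $[c]\cdot W_n\omega_X\subseteq\pi_*W_n\omega_Y$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Put $d=\dim Y$. The $R$-modules $H^i(Y,\cO_Y)$ for $1\le i\le d$ are finitely generated and torsion, so a nonzero $a\in R$ kills them. We claim that
\begin{equation}\label{eq:kill}
[a^2]\cdot H^i(Y,W_n\cO_Y)=0\qquad\text{for all }i,n\ge1 .
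\end{equation}
This is clear for $n=1$. Let $n\ge2$ and $z\in H^i(Y,W_n\cO_Y)$. The image of $[a]z$ in $H^i(Y,\cO_Y)$ is zero, so \eqref{eq:V} gives $[a]z=V(z')$ with $z'\in H^i(Y,W_{n-1}\cO_Y)$. Then $[a^2]z=V([a^p]z')=0$ by induction, because $p\ge2$.

Since $R$ is normal, $H^0(Y,W_n\cO_Y)=W_nR$. We thus have an exact triangle
\[
W_nR\to\mathbf R\Gamma(Y,W_n\cO_Y)\to C\xrightarrow{+1}
\]
in which the cohomology of $C$ consists of the modules $H^i(Y,W_n\cO_Y)$ for $1\le i\le d$. Apply $\Hom(-,W_n\omega_X^\bullet)$ in the derived category of $W_nR$. By Grothendieck duality for $W_n\pi$, we get an exact sequence
\[
H^0(Y,W_n\omega_Y)\to H^0(X,W_n\omega_X)\to\Ext^1_{W_nR}(C,W_n\omega_X^\bullet).
\]
Its first map is the trace, that is, the inclusion inside $W_n\omega_L$. The truncations of $C$ filter the last term in $d$ steps, and the $i$-th graded piece is a subquotient of $\Ext^{i+1}_{W_nR}(H^i(Y,W_n\cO_Y),W_n\omega_X^\bullet)$. By \eqref{eq:kill}, the last term is killed by $[a^{2d}]$. So $c=a^{2d}$ works.
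\end{proof}

\begin{proposition}\label{prop:estimate}
Let $Y$ and $c$ be as in Proposition~\ref{prop:uniform}, and let $E$ be a prime divisor on $Y$. Suppose that $(X,\Delta)$ is purely quasi-$F^e$-split and that $b\in L^\times$ satisfies $\dv_X(b)+p^e(K_X+\Delta)\ge\rdown{\Delta}$. Then
\[
\ord_E(K_Y)+1>-\frac{\ord_E(cb)}{p^e}.
\]
\end{proposition}

\begin{proof}
Take $n$ and $\eta$ as in Lemma~\ref{lem:eta}. The hypothesis on $b$ gives $[b]\eta\in W_n\omega_X$, so $[cb]\eta$ is a global section of $W_n\omega_Y$. Choose $t\in L$ with $\ord_E(t)=-\ord_E(K_Y)-1$. Then $t\theta$ has a simple pole along $E$.

If the inequality fails, then $t^{p^e}/(cb)\in\cO_{Y,E}$, and hence $[t^{p^e}]\eta\in W_n\omega_{Y,E}$. Applying $T^e$ and using \eqref{eq:D1}, we find
\[
t\theta=T^e([t^{p^e}]\eta)\in\omega_L\cap W_n\omega_{Y,E}=\omega_{Y,E},
\]
which is a contradiction.
\end{proof}

Theorem~\ref{A} is contained in the next statement.

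\begin{theorem}\label{thm:lc}
Let $\Delta\ge0$ be a $\Q$-divisor on $X$ such that $D=K_X+\Delta$ is numerically $\Q$-Cartier. Suppose that for infinitely many $e$ there is a purely quasi-$F^e$-split pair $(X,\Delta_e)$ with $(1-p^{-e})\Delta\le\Delta_e\le\Delta$. Then $(X,\Delta)$ is numerically log canonical.
\end{theorem}

\begin{proof}
Let $E$ be a prime divisor over $X$. By Chow's lemma, we may choose a projective model $Y$ that carries both $E$ and the numerically trivial $\Q$-Cartier divisor $D_Y$. Let $c$ be given by Proposition~\ref{prop:uniform}. As $Y$ is birational to the affine scheme $X$, every line bundle on $Y$ has a nonzero section. So there is an effective Cartier divisor $G$ with $-G$ ample.

Fix a rational number $\varepsilon>0$. Ampleness over $X$ can be checked on fibres \cite[4.7.1]{EGA}, where it depends only on the numerical class \cite{Kle}. Hence $D_Y-\varepsilon G$ is ample, and some multiple of it is globally generated. This gives $N\ge1$ and $f\in L^\times$ such that $\dv_Y(f)+N(D_Y-\varepsilon G)$ is effective and does not contain $E$. In particular,
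\[
\dv_X(f)+ND\ge0\qquad\text{and}\qquad-\frac{\ord_E(f)}{N}=\ord_E(D_Y-\varepsilon G).
\]

Choose a nonzero $g\in R$ with $\dv_X(g)+rD\ge2\Delta$ for all integers $0\le r<N$, and put $b_e=g\,f^{\rdown{p^e/N}}$. Then $\dv_X(b_e)+p^eD\ge2\Delta$, and therefore
\[
\dv_X(b_e)+p^e(K_X+\Delta_e)\ \ge\ \dv_X(b_e)+p^eD-\Delta\ \ge\ \Delta\ \ge\ \rdown{\Delta_e}.
\]
Apply Proposition~\ref{prop:estimate} to $(X,\Delta_e)$ and $b_e$, and let $e\to\infty$. Since $c$, $f$ and $g$ do not depend on $e$, we obtain
\[
\ord_E(K_Y)+1\ \ge\ -\frac{\ord_E(f)}{N}\ =\ \ord_E(D_Y)-\varepsilon\ord_E(G).
\]
Letting $\varepsilon\to0$ gives $a_E(X,\Delta)\ge-1$.
\end{proof}

\section{Two-dimensional log canonical pairs}\label{sec:surface}

\begin{notation}\label{not:surface}
Assume that $(R,\m)$ is local of dimension two with perfect residue field, that $(X,\Delta)$ is log canonical, and that the Cartier index of $K_X+\Delta$ is prime to $p$. Then $(p^a-1)(K_X+\Delta)=\dv_X(u)$ for some $a\ge1$ and $u\in L^\times$.

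By resolution of excellent surfaces (see \cite{Lip} and \cite[Resolution of Surfaces]{Stacks}), there is a regular model $\pi\colon Y\to X$ with a simple normal crossing divisor $E$ containing the supports of $K_Y$ and $D_Y=\pi^*(K_X+\Delta)$. Let $S_Y$ be the sum of the prime divisors with coefficient one in $D_Y-K_Y$. For $j,l\ge0$ and $n\ge1$, put
\begin{gather*}
\cL_j=\cO_Y(p^jD_Y-S_Y),\qquad \cW_{n,l}=W_n\cI_{S_Y}(p^lD_Y),\\
\cB_{n,l}=\Coker\bigl(F\colon\cW_{n,l}\to F_*\cW_{n,l+1}\bigr).
\end{gather*}
\end{notation}

\subsection{The cokernel of Frobenius}
The divisor $D_Y$ has integer coefficients along $S_Y$. So $x\in\cL_j$ means that $\dv(x)+p^jD_Y$ is effective, with positive coefficients along $S_Y$. It follows that
\begin{equation}\label{eq:root}
x\in\cL_j\iff x^p\in\cL_{j+1}\qquad(x\in L).
\end{equation}
Hence $\cB_{n,l}$ embeds in $B_n:=F_*W_nL/F(W_nL)$. The identity $F(Vy)\,x=FV(yx)$ shows that $B_n$ is an $L$-vector space. Thus $\cB_{n,l}$ is a torsion-free coherent $\cO_Y$-module.

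Multiplication by $u^{p^j}$ and by $[u^{p^{l+1}}]$, respectively, gives
\begin{equation}\label{eq:period}
\cL_{j+a}\simeq\cL_j,\qquad\cB_{n,l+a}\simeq\cB_{n,l}.
\end{equation}
For $m<n$, the snake lemma applied to \eqref{eq:V} gives an exact sequence
\begin{equation}\label{eq:B}
0\to F^m_*\cB_{n-m,l+m}\to\cB_{n,l}\to\cB_{m,l}\to0 .
\end{equation}

The next lemma is a form of Serre's description of $B_n$ \cite[\S7]{Ser}. A version with $\Q$-divisors on smooth varieties is in \cite[\S5]{KTTWYY1}. We include a proof in our setting, with differentials taken over $\F_p$.

\begin{lemma}\label{lem:serre}
There is an injection $\cB_{n,l}\to F^n_*\bigl(\Omega^1_Y(\log E)\otimes\cL_{l+n}\bigr)$ with torsion-free cokernel.
\end{lemma}

\begin{proof}
Serre's map $s(x_0,\dots,x_{n-1})=\sum_i x_i^{p^{n-1-i}-1}dx_i$ is additive, since in the universal case it is $p^{1-n}$ times the differential of the last ghost component. It induces an $L$-linear map $s\colon B_n\to F^n_*\Omega^1_L$. Put $\cG=\Omega^1_Y(\log E)\otimes\cL_{l+n}$. We show that $s$ is injective and that $s^{-1}(F^n_*\cG)=\cB_{n,l}$. The cokernel in the statement then embeds in the $L$-vector space $F^n_*\Omega^1_L/s(B_n)$, and the lemma follows.

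We work in the local ring $A$ of a closed point of $Y$, with regular parameters $t_1,t_2$ such that each branch of $E$ is given by one of them. The residue field of $A$ is perfect. So for every power $q$ of $p$, the monomials $t^\beta$ with $0\le\beta_1,\beta_2<q$ form a basis of $A$ over $A^q$, by Nakayama's lemma and the flatness of Frobenius \cite{Kun69}. In particular, $\dlog t_1$ and $\dlog t_2$ form a basis of $\Omega^1_L$.

Each $\cL_j$ is generated by a Laurent monomial in the equations of $E$, so $d\cL_j\subseteq\Omega^1_Y(\log E)\otimes\cL_j$. Together with \eqref{eq:root}, this gives $s(\cB_{n,l})\subseteq F^n_*\cG$.

Conversely, let $x\in B_n$. Expanding the coordinates one after another in the basis for $q=p$, we can write
\[
x=\sum_{i=0}^{n-1}\sum_{\alpha}V^i[x_{i,\alpha}],\qquad x_{i,\alpha}\in L^p\,t^\alpha,
\]
where $\alpha$ runs over the nonzero elements of $\{0,\dots,p-1\}^2$. With $z_{i,\alpha}=x_{i,\alpha}^{p^{n-1-i}}$, we have
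\[
s(x)=\sum_{i,\alpha}z_{i,\alpha}\,(\alpha_1\dlog t_1+\alpha_2\dlog t_2).
\]
In the decomposition $L=\bigoplus_\beta L^{p^n}t^\beta$, the element $z_{i,\alpha}$ involves only those $\beta$ with $\beta\equiv p^{n-1-i}\alpha\pmod{p^{n-i}}$. These sets of exponents are disjoint for distinct $(i,\alpha)$. Hence $s(x)=0$ forces every $z_{i,\alpha}$ to vanish, and $s$ is injective.

Finally, suppose that $s(x)\in\cG$. Both coefficients of $s(x)$ then lie in $\cL_{l+n}$. This monomial fractional ideal is the direct sum of its intersections with the summands $L^{p^n}t^\beta$, so every $z_{i,\alpha}$ lies in $\cL_{l+n}$. By \eqref{eq:root} we get $x_{i,\alpha}\in\cL_{l+1+i}$, and thus $x\in\cB_{n,l}$.
\end{proof}

\subsection{Vanishing of the obstruction}
For a coherent $W_n\cO_Y$-module $\cG$, put $\sE^i(\cG)=\Ext^i_{W_n\cO_Y}(\cG,W_n\omega_Y^\bullet)$. By duality for finite morphisms, this functor is unchanged when $n$ is increased, and it commutes with $F_*$. On $\cO_Y$-modules it is $\Ext^i_{\cO_Y}(-,\omega_Y)$, since $Y$ is regular.

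\begin{proposition}\label{prop:vanish}
For every $l\ge0$, we have $\varinjlim_n\sE^1(\cB_{n,l})=0$.
\end{proposition}

\begin{proof}
Let $\cG$ be a torsion-free coherent $\cO_Y$-module. Then $\cExt^1(\cG,\omega_Y)$ is supported at finitely many closed points and $\cExt^2(\cG,\omega_Y)=0$. Moreover, $\pi$ is an isomorphism away from $\m$ and its fibres have dimension at most one. The local-to-global spectral sequence therefore shows that $\sE^2(\cG)=0$ and that $\sE^1(\cG)$ has finite length over $R$. Call this length $h(\cG)$. As $R/\m$ is perfect, $h(F_*\cG)=h(\cG)$.

Put $h_n=h(\cB_{n,l})$. Lemma~\ref{lem:serre} and the vanishing of $\sE^2$ give
\[
h_n\le h\bigl(\Omega^1_Y(\log E)\otimes\cL_{l+n}\bigr).
\]
By \eqref{eq:period}, the numbers $h_n$ are bounded. Let $m$ be a positive multiple of $a$. For $n>m$, \eqref{eq:B} and \eqref{eq:period} give an exact sequence
\[
\sE^1(\cB_{m,l})\to\sE^1(\cB_{n,l})\to F^m_*\sE^1(\cB_{n-m,l})\to0 .
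\]
The image of the first map thus has length $h_n-h_{n-m}$. The sequence $h_m,h_{2m},h_{3m},\dots$ is nondecreasing and bounded, so this length is zero for some $n$. Since $m$ can be arbitrarily large, the direct limit vanishes.
\end{proof}

\begin{theorem}\label{thm:surface}
In the situation of Notation~\ref{not:surface}, the pair $(X,\Delta)$ is purely quasi-$F^e$-split for all $e\ge1$.
\end{theorem}

\begin{proof}
Put
\[
M_{n,l}=\sE^0(\cW_{n,l})=\{\eta\in W_n\omega_L\mid\cW_{n,l}\cdot\eta\subseteq W_n\omega_Y\},\qquad M_l=\bigcup_nM_{n,l}.
\]
Applying $\sE^\bullet$ to $0\to\cW_{n,l}\to F_*\cW_{n,l+1}\to\cB_{n,l}\to0$ gives exact sequences
\[
F_*M_{n,l+1}\xrightarrow{\ T\ }M_{n,l}\to\sE^1(\cB_{n,l}),
\]
which are compatible as $n$ grows. By Proposition~\ref{prop:vanish}, the map $T\colon M_{l+1}\to M_l$ is surjective for every $l\ge0$.

Log canonicity gives $\rdown{D_Y}-S_Y\le K_Y$, that is, $\theta\in M_{1,0}$. Hence $\theta=T^e(\eta)$ for some $n$ and some $\eta\in M_{n,e}$. Over $X\setminus\{\m\}$, the sheaf $\cW_{n,e}$ equals $W_n\cI_{\rdown{\Delta}}(p^e(K_X+\Delta))$. Since $W_n\omega_X$ is $S_2$, the element $\eta$ satisfies the conditions of Lemma~\ref{lem:eta}.
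\end{proof}

\begin{thebibliography}{KTTWYY3}

\bibitem[Bau]{Bau} J.~Baudin, \emph{On the global and local geometry of quasi-$F$-split varieties with trivial canonical bundle}, arXiv:2607.20272.

\bibitem[BKR]{BKR} J.~Baudin, T.~Kawakami and L.~R\"osler, \emph{On Grauert--Riemenschneider vanishing for Cohen--Macaulay schemes of klt type}, arXiv:2506.21381.

\bibitem[BBE]{BBE} P.~Berthelot, S.~Bloch and H.~Esnault, \emph{On Witt vector cohomology for singular varieties}, Compos. Math. \textbf{143} (2007), 363--392.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[HW]{HW} N.~Hara and K.-i.~Watanabe, \emph{$F$-regular and $F$-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[KTTWYY1]{KTTWYY1} T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko and S.~Yoshikawa, \emph{Quasi-$F$-splittings in birational geometry}, arXiv:2208.08016.

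\bibitem[KTTWYY3]{KTTWYY3} T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko and S.~Yoshikawa, \emph{Quasi-$F$-splittings in birational geometry III}, arXiv:2408.01921.

\bibitem[Kle]{Kle} S.~L.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. (2) \textbf{84} (1966), 293--344.

\bibitem[Kun69]{Kun69} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Kun76]{Kun76} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem[LZ]{LZ} A.~Langer and T.~Zink, \emph{De Rham--Witt cohomology for a proper and smooth morphism}, J. Inst. Math. Jussieu \textbf{3} (2004), 231--314.

\bibitem[Lip]{Lip} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem[ST]{ST} K.~Sato and S.~Takagi, \emph{Arithmetic and geometric deformations of $F$-pure and $F$-regular singularities}, Amer. J. Math. \textbf{147} (2025), 561--596.

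\bibitem[STY]{STY} K.~Sato, S.~Takagi and S.~Yoshikawa, \emph{Quasi-$F$-splitting versus log canonicity}, arXiv:2607.02218.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tan]{Tan} H.~Tanaka, \emph{Vanishing theorems of Kodaira type for Witt canonical sheaves}, Selecta Math. (N.S.) \textbf{28} (2022), Paper No.~12.

\bibitem[TWY]{TWY} H.~Tanaka, J.~Witaszek and F.~Yobuko, \emph{Quasi-$F^e$-splittings and quasi-$F$-regularity}, arXiv:2404.06788.

\bibitem[Yob]{Yob} F.~Yobuko, \emph{Quasi-Frobenius splitting and lifting of Calabi--Yau varieties in characteristic $p$}, Math. Z. \textbf{292} (2019), 307--316.

\end{thebibliography}

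\end{document}
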